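\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\law}{\stackrel{d}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A converse to L\'evy's reflection theorem for continuous semimartingales with non-critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a continuous semimartingale whose excursions have independent symmetric signs and for which $|X|$ has the law of $\max X-X$. We show that the martingale part of $X$ is a Brownian motion run by an independent clock, and that a drift can only act at times where its growth in this clock is critical. Among non-degenerate It\^o processes, without any moment or energy condition, the two properties characterize the Ocone martingales.
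\end{abstract}

MSC2020: 60G44, 60J65, 37A50

\section*{Introduction}

A linear Brownian motion $X$ has two classical symmetries at the level zero. Given $|X|$, the signs of its excursions are independent and symmetric, and by L\'evy's theorem
\begin{equation}\label{eqn:levy}
 (|X_t|)_{t\ge 0}\law (S_t-X_t)_{t\ge 0}, \qquad\mbox{where}\quad S_t:=\max_{s\le t}X_s .
\end{equation}
Both properties survive an independent continuous time change, so they hold for the martingales studied by Ocone \cite{Ocone}. We ask whether any other process has them.

For martingales this question goes back to Dubins, \'Emery and Yor \cite{DEY}. They considered the L\'evy transform $TX:=\int_0^\cdot\sgn(X_s)dX_s$ and asked whether a divergent continuous local martingale with $TX\law X$ must be an Ocone martingale. They showed that this is equivalent to the ergodicity of $T$ on the Wiener space. A discrete version of $T$ is Bernoulli \cite{DS}, the orbits of $T$ are dense \cite{Malric,BL1}, and criteria for mixing and exactness were given in \cite{Prokaj2,Prokaj3}. Recently Ling \cite{Ling} proved that $T$ is exact. This answers the question for divergent local martingales, and for processes whose law is absolutely continuous with respect to the Wiener measure. Characterizations of Ocone martingales that do not presuppose the martingale property were obtained in \cite{CV,BL2}. They require the reflection principle at infinitely many levels.

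We use the level zero only and go beyond these results as follows:
\begin{itemize}
\item The martingale property becomes a conclusion. It is enough that $X$ is a continuous semimartingale whose drift does not charge the \emph{critical times}. These are, roughly, the times at which it may grow like the square root of the bracket (Theorem \ref{thm:equivalence}).

\item The drift may have infinite energy on every interval, or be singular with respect to the bracket. So we cover laws that are singular to the Wiener measure, about which the ergodicity of $T$ says nothing. All non-degenerate It\^o processes are included (Corollary \ref{cor:ito}).

\item With no condition on the drift, we prove that the martingale part is an Ocone martingale (Theorem \ref{thm:structure}).

\item The main tool, Theorem \ref{thm:chain}, concerns arbitrary continuous paths. Its proof counts alternating extrema and uses neither the Markov property nor the excursion measure of the Brownian motion.
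\end{itemize}
We do not settle the question for all continuous semimartingales, because a drift carried by the critical times is not excluded.

Several ingredients come from earlier work. Inverting $T$ by random signs is the approach of \cite{Malric,BL1}, and the corresponding integral formula is due to Prokaj \cite{Prokaj1}, see also \cite{IK}. Reflecting a path at a zero of one iterate, while the preceding iterates stay away from zero, is the idea of \cite{Prokaj2,Prokaj3}. Ling \cite{Ling} combines records of the iterates with a change of the reference iterate. Our estimate (\ref{eqn:transport}) is a mass transport in the sense of \cite{BLPS} and is related in spirit. No result of \cite{Ling} is used.
\bigskip

{\bf Organization of the paper.}
Section \ref{sec:setting} introduces the unfolding of a path, the assumptions, and the alternating extrema. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Two auxiliary lemmas are placed in the appendix.
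\bigskip

{\bf Some notation.}
We set $\sgn(0):=0$ and $\osc(w,I):=\max_I w-\min_I w$. The symbol $\law$ means equality in law of processes. A \emph{sign sequence} $\varepsilon=(\varepsilon_i)_{i\ge1}$ consists of independent variables that are uniform on $\{-1,1\}$. It is always independent of the process to which it is applied.

\section{Setting and basic concepts}\label{sec:setting}

\subsection{Reflection and unfolding}

A \emph{path} is a continuous real function $w$ on $[0,\infty)$ or on $[0,t]$ with $w_0=0$. Its reflection is
\[ (Rw)_s:=w_s-\min_{[0,s]}w .\]
The excursion intervals of $w$ are the connected components of $\{w\ne0\}$, including a last unfinished one. We fix an enumeration $(q_i)_{i\ge1}$ of the positive rationals and label each such interval by the least $i$ for which it contains $q_i$.

For a path $y\ge0$, the \emph{unfolding} $U(y,\varepsilon)$ equals $\varepsilon_iy$ on the interval with label $i$ and vanishes where $y$ does. For a sign sequence $\varepsilon$, the law of $U(y,\varepsilon)|_{[0,s]}$ depends on $y|_{[0,s]}$ only. A process $X$ has \emph{symmetric excursions} if $X\law U(|X|,\varepsilon)$. This implies $X\law-X$.

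\begin{definition}
A \emph{L\'evy chain} is a stationary sequence $(X^k)_{k\in\mathbb Z}$ of random paths such that, given $\G_{k+1}:=\sigma(X^i:i>k)$, the path $X^k$ is distributed as $U(RX^{k+1},\varepsilon)$. We put
\[ \Pi^n_s:=\prod_{k=0}^{n-1}\sgn(X^k_s),\qquad \Pi^0_s:=1 .\]
\end{definition}

The restriction of a L\'evy chain to $[0,t]$ is again a L\'evy chain. We will often use that $|X^k|=RX^{k+1}$. Consequently,
\begin{equation}\label{eqn:affine}
 X^k-X^k_s=\pm(X^{k+1}-X^{k+1}_s)\ \mbox{ on } [s,s']\quad\mbox{if $X^k$ has no zero in } (s,s'),
\end{equation}
where the sign is that of $X^k$ on $(s,s')$.

\subsection{Semimartingales and critical times}

Our basic assumption is
\begin{enumerate}
\item[{\bf ($A_X$)}] $X$ is a continuous semimartingale with $X_0=0$ in the usual augmentation of its natural filtration.
\end{enumerate}
We write $X=M+A$ for the canonical decomposition in this filtration, $V:=\langle X\rangle$ for the bracket, and $\Lambda$ for the total variation process of $A$. The symmetric local time at zero is denoted by $L$, so that $|X|=TX+L$.

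A continuous local martingale is an \emph{Ocone martingale} if, given its bracket $V$, it is a centered Gaussian process with independent increments and variance $V$. Equivalently, it has the law of $B_V$, where $B$ is a Brownian motion independent of $V$.

\begin{definition}
Let $v$ and $\lambda$ be non-decreasing paths. A time $t>0$ is called
\begin{enumerate}[(i)]
\item \emph{subcritical} if $\lambda_t-\lambda_s=O((v_t-v_s)^\gamma)$ as $s\uparrow t$ for some $\gamma>1/2$,
\item \emph{supercritical} if $(v_t-v_s)^\gamma=O(\lambda_t-\lambda_s)$ as $s\uparrow t$ for some $0<\gamma<1/2$,
\item \emph{critical} if it is neither subcritical nor supercritical.
\end{enumerate}
\end{definition}

Note that
\begin{equation}\label{eqn:ae}
 dv\mbox{-almost every $t$ is subcritical and satisfies $v_s<v_t$ for all $s<t$.}
\end{equation}
Indeed, $t_u:=\inf\{s:v_s\ge u\}$ maps the Lebesgue measure on $(0,v_\infty)$ to $dv$. The monotone function $f(u):=\lambda_{t_u}$ has a finite derivative almost everywhere. For $s<t_u$ one has $v_s<u$ and $\lambda_{t_u}-\lambda_s\le f(u)-f(v_s)$.

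Our condition on the drift is
\begin{enumerate}
\item[{\bf ($A_\Lambda$)}] Almost surely, $d\Lambda$ gives no mass to the critical times of $(V,\Lambda)$.
\end{enumerate}

From stochastic calculus we use Tanaka's formula, Skorokhod's lemma, the occupation formula and the Dambis--Dubins--Schwarz theorem \cite{RY}. We also use two facts about filtrations \cite{Protter}. A semimartingale remains one in each smaller filtration to which it is adapted (Stricker's theorem). The integral of a bounded process that is predictable for the smaller filtration is the same in both.

\subsection{Alternating extrema}

\begin{definition}
For a path $w$ on $[0,t]$ let $e_0(w):=0$. For $m\ge1$ let $e_m(w)$ be the \emph{last} time in $[e_{m-1}(w),t]$ at which $w$ attains its minimum ($m$ odd) or its maximum ($m$ even) over this interval. We put
\[ \mathcal E(w):=\{e_m(w):m\ge1\}\qquad\mbox{and}\qquad\rho_m(w):=\osc(w,[e_m(w),t]). \]
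\end{definition}

For $m\ge1$ one has $\rho_m=|w_{e_m}-w_{e_{m+1}}|$. Hence $e_m<e_{m+1}$ as long as $\rho_m>0$. Moreover $\rho_m\downarrow0$, so $w$ is constant on $[\lim_me_m,t]$.

\section{L\'evy's identity and Ocone martingales}\label{sec:results}

\subsection{A general equivalence}

Our main result is

\begin{theorem}\label{thm:equivalence}
Let $(A_X)$ hold and consider the following statements:
\begin{enumerate}[{\rm (C1)}]
\item $X$ is an Ocone martingale.
\item $X$ has symmetric excursions and $(|X|,L)\law(S-X,S)$.
\item $X$ has symmetric excursions and $|X|\law S-X$.
\item $X$ has symmetric excursions and $TX\law X$.
\item $X\law U(RX,\varepsilon)$.
\end{enumerate}
Then
\[ {\rm(C1)}\Longrightarrow{\rm(C2)}\Longleftrightarrow{\rm(C3)}\Longleftrightarrow{\rm(C4)}\Longleftrightarrow{\rm(C5)}\stackrel{(A_\Lambda)}{\Longrightarrow}{\rm(C1)}. \]
\end{theorem}

The last implication comes from a result that needs no assumption on the drift.

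\begin{theorem}\label{thm:structure}
Let $(A_X)$ and {\rm(C5)} hold. Then $TX\law X$, and:
\begin{enumerate}[{\rm(i)}]
\item Given $(V,\Lambda)$, the process $M$ is centered Gaussian with independent increments and variance $V$.
\item Almost surely, $d\Lambda$ is carried by the critical times of $(V,\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither half of (C3) suffices. An Ornstein--Uhlenbeck process started at its mean $0$ has symmetric excursions. The negative of a three-dimensional Bessel process satisfies (\ref{eqn:levy}). Both fulfill $(A_\Lambda)$, and neither is a local martingale.
\end{remark}

\subsection{Sufficient conditions on the drift}

By (\ref{eqn:ae}), condition $(A_\Lambda)$ holds whenever $d\Lambda\ll dV$. This can be checked in any filtration.

\begin{cor}\label{cor:ito}
On a filtered space satisfying the usual conditions let
\[ X_t=\int_0^t\sigma_sdW_s+\int_0^tb_sds, \]
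where $W$ is a Brownian motion and $\sigma,b$ are predictable. Assume that $\int_0^t(\sigma_s^2+|b_s|)ds<\infty$ a.s.\ for all $t$, and that $b=0$ on $\{\sigma=0\}$. If $X$ has symmetric excursions and satisfies {\rm(\ref{eqn:levy})}, then $X$ is an Ocone martingale in its own filtration. If in addition $\sigma^2\equiv1$, then $X$ is a Brownian motion.
\end{cor}

\begin{proof}
Stricker's theorem gives $(A_X)$. Choose densities $\psi=dV/d(V+\Lambda)$ and $\varphi=dA/d\Lambda\in\{-1,1\}$ that are predictable for the filtration of $X$. In this filtration,
\[ \int\varphi1_{\{\psi=0\}}dX=\int1_{\{\psi=0\}}d\Lambda .\]
In the original filtration the left-hand side vanishes, since $\sigma$, and hence $b$, is zero almost everywhere on $\{\psi=0\}$. Thus $d\Lambda\ll dV$ and Theorem \ref{thm:equivalence} applies.
\end{proof}

\begin{example}
Condition $(A_\Lambda)$ also holds if $V_t=t$ and $\Lambda$ is locally H\"older continuous of some order $\gamma>1/2$, since then every time is subcritical. So the variation of the drift may be the middle-third Cantor function. At the other extreme, it holds for all processes of finite variation, for which every time is supercritical.
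\end{example}

\begin{remark}
The ergodicity of $T$, first proved in \cite{Ling}, is a special case. Condition a Brownian motion $B$ on a $T$-invariant event of positive probability. The event belongs to $\sigma(|B|)$, so the conditioned process satisfies (C4). By Girsanov's theorem and Corollary \ref{cor:ito} it is a Brownian motion. Hence the event has probability one.
\end{remark}

\subsection{Loss of orientation in a L\'evy chain}

In passing from level $0$ to level $n$ of a L\'evy chain, the direction of a drift at time $t$ is multiplied by $\Pi^n_t$. The next theorem says that such a direction cannot be read off from every level.

\begin{theorem}\label{thm:chain}
Let $(X^k)$ be a L\'evy chain on $[0,t]$ such that, almost surely, $X^0_t\ne0$ and $X^0$ is constant on no interval $[s,t]$ with $s<t$. Assume one of the following:
\begin{enumerate}[{\rm(H1)}]
\item $\E|X^0_t|^{-3/4}<\infty$, and $\sup_me^{3m/4}\rho_m(X^0)<\infty$ almost surely.
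\item Almost surely, $\rho_m(X^0)=0$ for some $m$.
\end{enumerate}
Let $Z$ be a real random variable such that, for each $n\ge0$, the product $\Pi^n_tZ$ is a.s.\ equal to a Borel function of $X^n$. Then $Z=0$ almost surely.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:chain}}

Let $g_k<t$ be the last zero of $X^k$, and put
\[ \epsilon_k:=\sgn(X^k_t)\qquad\mbox{and}\qquad H_k:=\max_{[g_k,t]}|X^k|\ge|X^k_t| .\]
Since $|X^k|=RX^{k+1}$, we have $g_k=e_1(X^{k+1})$, and both $g_k$ and $H_k$ are $\G_{k+1}$-measurable.
\medskip

(a) \underline{Extrema of neighboring levels.}
Let $p_k:=\max\{m\ge0:e_m(X^k)\le g_k\}$. This is finite because $H_k>0$. The time $e_{p_k+1}(X^k)$ is an extremal point of $\epsilon_kX^k$ over an interval containing $g_k$. At this time $\epsilon_kX^k>0=\epsilon_kX^k_{g_k}$, so it is a maximum point. Hence
\begin{equation}\label{eqn:parity}
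 \epsilon_k=(-1)^{p_k+1},
\end{equation}
and $e_{p_k+1}(X^k)$ is the last maximum point of $|X^k|$ on $[g_k,t]$. On this interval $|X^k|=X^{k+1}-X^{k+1}_{g_k}$. Therefore $e_{p_k+m}(X^k)=e_{m+1}(X^{k+1})$ for all $m\ge1$, which gives
\begin{equation}\label{eqn:stack}
 \mathcal E(X^k)\cap(g_k,t]=\mathcal E(X^{k+1})\cap(g_k,t].
\end{equation}

(b) \underline{A tree on the levels.}
Define the \emph{parent} of $j\in\mathbb Z$ by
\[ r(j):=\min\{k>j:g_k\ge g_j\}. \]
It is finite almost surely. To see this, let $\Gamma:=\{r(0)=\infty\}$. By Poincar\'e's recurrence theorem, almost surely on $\Gamma$ there is a $k>0$ with $r(k)=\infty$. Then $g_i\le g_k<g_0$ for all $i\ge k$. This contradicts the recurrence of the events $\{g_0>q\}$ with $q$ rational, so $\P(\Gamma)=0$.

Let $r(j)=k$. We have $g_j\in\mathcal E(X^{j+1})$ and $g_i<g_j$ for $j<i<k$. So (\ref{eqn:stack}) yields $g_j\in\mathcal E(X^k)$. As $g_j\le g_k$, there is a unique $i(j)\in\{1,\dots,p_k\}$ with
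\[ g_j=e_{p_k+1-i(j)}(X^k). \]
We call $i(j)$ the \emph{position} of $j$. Two children $j<j'$ of $k$ satisfy $g_{j'}<g_j$, so their positions differ.

A position $i\in\{1,\dots,p_k\}$ is \emph{good} for $X^k$ if
\[ \min_{[e_{p_k+1-i}(X^k),\,t]}\epsilon_kX^k<-H_k, \]
and \emph{bad} otherwise. A level $j$ is good if $i(j)$ is good for $X^{r(j)}$. With $\theta:=3/5$ and $\eta:=1/200$ we give $j$ the weight
\[ w(j):=\begin{cases}\eta\,\theta^{\,i(j)-1}&\mbox{if $j$ is good,}\\ \theta^{\,i(j)-1}&\mbox{otherwise.}\end{cases} \]
Both $r(j)$ and $w(j)$ are $\G_{j+1}$-measurable.
\medskip

(c) \underline{The mean weight of the children.}
We claim that, for $q\ge1$ and $i\in\{2q-1,2q\}$,
\begin{equation}\label{eqn:coins}
 \P(i\le p_0\mbox{ and $i$ is bad for }X^0\mid\G_1)\le2^{-q}.
\end{equation}
Write $p=p_0$, $e_m=e_m(X^0)$ and $Y=\epsilon_0X^0$. Call an excursion of $X^0$ before $g_0$ \emph{tall} if its height exceeds $H_0$. The intervals of the tall excursions, and their number $n$, are $\G_1$-measurable.

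Suppose that $i\le p$ is bad, and let $m:=p+1-2q\ge0$. Then the position $2q-1$ is bad too, that is, $Y_{e_{m+1}}\ge-H_0$. Since $e_{m+1}$ minimizes $Y$ over $[e_m,t]$, we obtain
\begin{equation}\label{eqn:above}
 Y\ge-H_0\quad\mbox{on }[e_m,t].
\end{equation}
Those of the times $e_m,e_{m+2},\dots,e_{p-1}$ that have a positive index are last maximum points of $Y$, and they precede $e_{p+1}$. So $Y>H_0$ at these times. They lie in different excursions, because $Y\le0$ at the minimum points between them.

If $m\ge1$, this gives $q$ tall excursions of sign $\epsilon_0$. By (\ref{eqn:above}), no tall excursion after the first of them has the opposite sign. If $m=0$, it gives $n\ge q-1$. In this case all tall excursions have the sign $\epsilon_0$ by (\ref{eqn:above}), and $\epsilon_0=1$ by (\ref{eqn:parity}). So the event in (\ref{eqn:coins}) behaves as follows:
\begin{itemize}
\item If $n\ge q$, it forces the last $q$ tall excursions to have the sign $\epsilon_0$.
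\item If $n=q-1$, it forces all tall excursions and the last excursion to be positive.
\item If $n<q-1$, it is impossible.
\end{itemize}
Given $\G_1$ the signs are independent and symmetric, and (\ref{eqn:coins}) follows. Since each position is taken by at most one child,
\begin{equation}\label{eqn:children}
\begin{split}
 \E\Big[\sum_{j:\,r(j)=0}w(j)\,\Big|\,\G_1\Big]
 &\le\sum_{q\ge1}2^{-q}(\theta^{2q-2}+\theta^{2q-1})+\frac{\eta}{1-\theta}\\
 &=\frac{1+\theta}{2-\theta^2}+\frac\eta{1-\theta}=\frac{40}{41}+\frac1{80}<0.99 .
\end{split}
\end{equation}

(d) \underline{Good ancestors have positive density.}
Let $\alpha:=3/4$ under (H1) and $\alpha:=0$ under (H2). Define
\[ \Phi_0(j):=H_j^{-\alpha}\qquad\mbox{and}\qquad\Phi_{N+1}(j):=w(j)\,\Phi_N(r(j)). \]
Then $\Phi_N(j)$ is $\G_{j+1}$-measurable and $\E\Phi_0(0)<\infty$. By stationarity and (\ref{eqn:children}),
\begin{equation}\label{eqn:transport}
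\begin{split}
 \E\Phi_{N+1}(0)&=\sum_{k\ge1}\E\big[w(0)1_{\{r(0)=k\}}\Phi_N(k)\big]\\
 &=\sum_{k\ge1}\E\big[w(-k)1_{\{r(-k)=0\}}\Phi_N(0)\big]\le0.99\,\E\Phi_N(0).
\end{split}
\end{equation}
Hence $\sum_N1.01^N\Phi_N(0)<\infty$ almost surely.

Let $k_0:=0$ and $k_l:=r(k_{l-1})$. Let $G_N$ be the number of good levels among $k_0,\dots,k_{N-1}$, and put $D_N:=\sum_{l=1}^N(i(k_{l-1})-1)$. Then
\[ \Phi_N(0)=\eta^{G_N}\,\theta^{D_N}H_{k_N}^{-\alpha}. \]
By construction,
\begin{equation}\label{eqn:records}
 g_i\le g_{k_{l-1}}\le g_{k_l}\qquad\mbox{for }0\le i<k_l .
\end{equation}
The number $i(k_{l-1})-1$ counts the points of $\mathcal E(X^{k_l})$ in $(g_{k_{l-1}},g_{k_l}]$. By (\ref{eqn:stack}) and (\ref{eqn:records}) these points belong to $\mathcal E(X^0)$. Thus $e_{D_N}(X^0)\le g_{k_N}$, and (\ref{eqn:affine}) gives
\begin{equation}\label{eqn:height}
 0<H_{k_N}=\osc(X^0,[g_{k_N},t])\le\rho_{D_N}(X^0).
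\end{equation}
It follows that $\inf_N\theta^{D_N}H_{k_N}^{-\alpha}>0$ almost surely. Under (H1) this holds because $\theta e^{9/16}>1$. Under (H2) it holds because (\ref{eqn:height}) bounds $D_N$. So $1.01^N\eta^{G_N}$ is a.s.\ bounded, and
\begin{equation}\label{eqn:density}
 \liminf_{N\to\infty}\frac{G_N}N\ge c_0:=\frac{\log1.01}{\log200}>0\qquad\mbox{a.s.}
\end{equation}

By (\ref{eqn:affine}) we also have $H_{k_{l-1}}=\osc(X^{k_l},[g_{k_{l-1}},t])$. This is at least $H_{k_l}$, and it exceeds $2H_{k_l}$ if $k_{l-1}$ is good. Hence $H_{k_N}\to0$. As $X^0$ is not constant near $t$, (\ref{eqn:height}) shows that
\begin{equation}\label{eqn:to_t}
 g_{k_N}\to t\qquad\mbox{a.s.}
\end{equation}

(e) \underline{Reflection of the last excursion.}
For $k,l\ge1$ define
\[ F_k:=\big\{|X^i_{g_k}|>H_k\mbox{ for all }0\le i<k\big\},\qquad E_l:=\bigcup_{k\ge1}\big(F_k\cap\{k_l=k\}\big). \]
If $j=k_{l-1}$ is good, then $E_l$ occurs. Indeed, with $k=k_l$, the path $X^k$ takes every value of $[-H_k,H_k]$ on $(g_j,t]$. For $0\le i<k$, (\ref{eqn:records}) and (\ref{eqn:affine}) show that $X^i=X^i_{g_k}\pm X^k$ on this interval, and that $X^i$ has no zero there. So $|X^i_{g_k}|>H_k$.

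Fix $k$. We may assume that $X^i=U(RX^{i+1},\varepsilon^i)$ for $0\le i<k$, where the sign sequences $\varepsilon^i$ are independent of each other and of $\G_k$. We define a second family $(\widetilde X^i)_{i\ge0}$ as follows:
\begin{itemize}
\item $\widetilde X^i:=X^i$ for $i>k$;
\item $\widetilde X^k:=X^k$ on $[0,g_k]$ and $\widetilde X^k:=-X^k$ on $[g_k,t]$;
\item $\widetilde X^i:=U(R\widetilde X^{i+1},\varepsilon^i)$ for $i=k-1,\dots,0$.
\end{itemize}
It has the same law as $(X^i)_{i\ge0}$.

On $F_k$ the paths $RX^k$ and $R\widetilde X^k$ agree on $[0,g_k]$. On $[g_k,t]$ they equal $|X^{k-1}_{g_k}|\pm X^k$, which is positive. So they have the same excursion intervals and receive the same signs. Repeating this argument for the lower levels we find, on $F_k$ and for $0\le i<k$,
\[ \widetilde X^i=X^i\mbox{ on }[0,g_k],\qquad\widetilde X^i=2X^i_{g_k}-X^i\mbox{ on }[g_k,t],\qquad\sgn\widetilde X^i=\sgn X^i\mbox{ on }[0,t]. \]
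The roles of the two families can be exchanged. Hence they define the same event $F_k$, and on $F_k$ the same times $g_i$.

Replacing $Z$ by its sign, we may assume $|Z|\le1$. Write $Z=z(X^0)$ and $\widetilde Z:=z(\widetilde X^0)$. On $F_k$ the two families have the same level $k+1$ and opposite values of $\Pi^{k+1}_t$. The assumption on $Z$ therefore gives $\widetilde Z=-Z$ a.s.\ on $F_k$.

For $s<t$ let $Z_s:=\E(Z\mid X^0_u,\,u\le s)$. This function of $X^0|_{[0,s]}$ takes the same value for both families on $F_k\cap\{g_k\ge s\}$. So the expectation of $ZZ_s$ over $F_k\cap\{k_l=k,\,g_k\ge s\}$ equals its own negative and vanishes. Summing over $k$ we get
\[ \E[Z^21_{E_l}]\le\E|Z-Z_s|+\P(g_{k_l}<s). \]
Let $l\to\infty$ and then $s\uparrow t$. By (\ref{eqn:to_t}) and martingale convergence, $\E[Z^21_{E_l}]\to0$. Finally, (\ref{eqn:density}) and Fatou's lemma give
\[ c_0\,\E Z^2\le\liminf_{N\to\infty}\frac1N\sum_{l=1}^N\E[Z^21_{E_l}]=0. \]
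\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:structure}}

By (C5) and Kolmogorov's extension theorem there is a L\'evy chain on $[0,\infty)$ whose levels have the law of $X$. Let $\F^k$ be the augmented filtration of $X^k$, and let $M^k,A^k,V^k,\Lambda^k$ be the processes associated with $X^k$ in $\F^k$.
\medskip

(a) \underline{All levels have the same $V$ and $\Lambda$.}
Let $\mathcal N^k$ be the set of times $s>0$ at which $X^k_s$ is the maximum or the minimum of $X^k$ over $[q,s]$ for some rational $q\in[0,s)$. It is $\F^k$-predictable. The occupation formula, applied to $\max_{[q,\cdot]}X^k-X^k$ and $X^k-\min_{[q,\cdot]}X^k$, shows that $dV^k$ does not charge $\mathcal N^k$. By (\ref{eqn:affine}), the sets $\mathcal N^k$ and $\mathcal N^{k+1}$ agree on $\{X^k\ne0\}$. All positive zeros of $X^k$ lie in $\mathcal N^{k+1}$.

By Lemma \ref{lemma:unfolding}, $dX^k=\sgn(X^k)dX^{k+1}$ in the joint filtration of $X^k$ and $X^{k+1}$. Therefore
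\[ \int1_{\mathcal N^k}dA^k=\int1_{\mathcal N^k}dX^k=\int1_{\mathcal N^{k+1}}\sgn(X^k)\,dA^{k+1}. \]
Taking total variations, we get for each $t$ that
\[ \int_0^t1_{\mathcal N^k}d\Lambda^k=\int_0^t1_{\mathcal N^{k+1}}d\Lambda^{k+1}-\int_0^t1_{\{X^k=0\}}d\Lambda^{k+1}. \]
The first two integrals are finite and have the same law. So the third, which is non-negative, vanishes.

Thus neither $d\Lambda^{k+1}$ nor $dV^{k+1}$ charges $\{X^k=0\}$. It follows that $X^{k+1}=TX^k$, which proves $TX\law X$. It also follows that the joint filtration is $\F^k$. By Lemma \ref{lemma:unfolding}, every $\F^{k+1}$-martingale is an $\F^k$-martingale. Comparing canonical decompositions, we obtain
\begin{equation}\label{eqn:levels}
 dM^n=\Pi^ndM^0,\qquad dA^n=\Pi^ndA^0\qquad(n\ge0).
\end{equation}
Moreover, $V:=V^k$ and $\Lambda:=\Lambda^k$ do not depend on $k$, and they charge none of the sets $\{X^k=0\}$.

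Let $\Q=\Q_{v,\lambda}$ be a regular conditional law of the chain given $(V,\Lambda)=(v,\lambda)$. The pair $(V,\Lambda)$ is invariant under the shift of levels and is measurable with respect to each $X^k$. Hence $(X^k)$ is a L\'evy chain under $\Q$ for almost every $(v,\lambda)$. Below, $(v,\lambda)$ is always taken outside a null set.
\medskip

(b) \underline{Theorem \ref{thm:chain} applies under $\Q$ at $dv$-almost every $t$.}
Write $M^0=W_V$ with a Brownian motion $W$, on an extended space if necessary. For each $u>0$ the process $(W_u-W_{u-r})_{r\le u}$ is a Brownian motion. By Fubini's theorem it has, almost surely, the property of Lemma \ref{lemma:extrema} for almost every $u$. Together with (\ref{eqn:ae}), this gives the following for $\P\otimes dV$-almost all $(\omega,t)$: the path $X^0|_{[0,t]}$ is not constant near $t$, and $\rho_m=O(e^{-3m/4})$. So the same holds $\Q$-a.s.\ for $dv$-almost every $t$.

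For the moment condition fix $t_0,K>0$ and let $\tau:=t_0\wedge\inf\{s:V_s+\Lambda_s>K\}$. By Tanaka's formula the local times of $X^0$ satisfy $\E L^x_\tau\le\E|X^0_\tau|+K\le\sqrt K+2K$. The occupation formula gives
\[ \E\Big[1_{\{V_{t_0}+\Lambda_{t_0}\le K\}}\int_0^{t_0}|X^0_t|^{-3/4}dV_t\Big]\le K+(\sqrt K+2K)\int_{-1}^1|x|^{-3/4}dx<\infty. \]
As $t_0$ and $K$ are arbitrary, $\E_\Q|X^0_t|^{-3/4}<\infty$ for $dv$-almost every $t$. Hence (H1) holds.
\medskip

(c) \underline{Proof of (i).}
Let $\xi$ be a bounded function of $(V,\Lambda)$. By (a), the c\`adl\`ag martingale $N_s:=\E(\xi\mid\F^n_s)$ does not depend on $n\ge0$. By the Kunita--Watanabe inequality, $d[N,M^n]=Z^ndV$ with an $\F^n$-predictable process $Z^n$. We choose a version for which $Z^n_t$ is a Borel function of $(t,X^n|_{[0,t]})$.

By (\ref{eqn:levels}) we have $Z^n=\Pi^nZ^0$, $\P\otimes dV$-almost everywhere. So step (b) and Theorem \ref{thm:chain} yield $Z^0_t=0$ $\Q$-a.s.\ for $dv$-almost every $t$. This means that $[N,M^0]=0$.

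Let $f$ be a deterministic step function supported in $[0,t_0]$, and put
\[ J_s:=\exp\Big(i\int_0^sf\,dM^0+\frac12\int_0^sf^2dV\Big). \]
With $\tau$ as in (b), the process $N_sJ_{s\wedge\tau}$ is a bounded martingale. Hence $\E[\xi J_\tau]=\E\xi$. If $\xi$ vanishes on $\{V_{t_0}+\Lambda_{t_0}>K\}$, we may replace $J_\tau$ by $J_{t_0}$. Since $K$ is arbitrary,
\[ \E\Big[\exp\Big(i\int f\,dM^0\Big)\,\Big|\,V,\Lambda\Big]=\exp\Big(-\frac12\int f^2dV\Big), \]
which is (i).
\medskip

(d) \underline{Proof of (ii).}
Let $\varphi^n=dA^n/d\Lambda\in\{-1,1\}$ be $\F^n$-predictable, again chosen as a Borel function of $(t,X^n|_{[0,t]})$. We use (a) and Lebesgue's differentiation theorem. For $d\lambda$-almost every $t$ we have $\lambda_s<\lambda_t$ for all $s<t$ and, $\Q$-almost surely,
\begin{equation}\label{eqn:drift}
 X^0_t\ne0,\qquad\Pi^n_t\varphi^0_t=\varphi^n_t\ \ (n\ge0),\qquad\lim_{s\uparrow t}\frac{A^0_t-A^0_s}{\lambda_t-\lambda_s}=\varphi^0_t .
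\end{equation}
At such a time the conclusion of Theorem \ref{thm:chain} fails for $Z=\varphi^0_t$. So it suffices to verify the hypotheses of that theorem under $\Q$ when $t$ is not critical.

\emph{Let $t$ be subcritical.} Then $v_s<v_t$ and $\lambda_t-\lambda_s\le C(v_t-v_s)^\gamma$ for all $s<t$, with some $\gamma>1/2$ and $C<\infty$. By (i) we can write $M^0_t-M^0_s=Y_{v_t-v_s}$, where $Y$ is a $\Q$-Brownian motion on $[0,v_t]$. Lemma \ref{lemma:extrema} shows that $X^0$ is not constant near $t$ and that $\rho_m=O(e^{-3m/4})$.

Under $\Q$ the variable $|X^0_t|$ has the law of
\[ (RX^0)_t=\max_{s\le t}(X^0_t-X^0_s)\ge\max_{u\le v_t}(Y_u-Cu^\gamma). \]
The function $u^\gamma$ has a square integrable derivative on $[0,v_t]$. By the Cameron--Martin theorem and H\"older's inequality,
\[ \Q(|X^0_t|\le x)\le c\,\Q\Big(\max_{u\le v_t}Y_u\le x\Big)^{4/5}\le c'x^{4/5}\qquad(x>0). \]
Thus $\E_\Q|X^0_t|^{-3/4}<\infty$, and (H1) holds.

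\emph{Let $t$ be supercritical.} Brownian paths are locally H\"older continuous of each order below $1/2$. So $M^0_t-M^0_s=o(\lambda_t-\lambda_s)$ as $s\uparrow t$. By (\ref{eqn:drift}) we get $\varphi^0_t(X^0_t-X^0_s)>0$ for all $s<t$ close to $t$. In particular $X^0$ is not constant near $t$, so $e_m(X^0)\to t$. For large $m$, the time $t$ is then a maximum or a minimum point of $X^0$ on $[e_m,t]$. Hence $e_{m+2}=t$, and (H2) holds.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:equivalence}}

\underline{(C1) $\Longrightarrow$ (C3)}
Given $V$, the process $X$ is a deterministic continuous time change of a Brownian motion. Such a time change commutes with taking the modulus and the running maximum, and it maps excursions to excursions. So both properties pass from the Brownian motion to $X$.
\medskip

\underline{(C3) $\Longrightarrow$ (C5)}
From $X\law-X$ we get $RX\law S-X\law|X|$. Hence $U(RX,\varepsilon)\law U(|X|,\varepsilon)\law X$.
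\medskip

\underline{(C5) $\Longrightarrow$ (C4)}
Taking moduli in (C5) gives $|X|\law RX$, and therefore $X\law U(|X|,\varepsilon)$. The identity $TX\law X$ is part of Theorem \ref{thm:structure}.
\medskip

\underline{(C4) $\Longrightarrow$ (C2) $\Longrightarrow$ (C3)}
By Tanaka's formula, Skorokhod's lemma and $X\law-X$,
\[ (|X|,L)=\Big(R\,TX,\,-\min_{[0,\cdot]}TX\Big)\law\Big(RX,\,-\min_{[0,\cdot]}X\Big)\law(S-X,S). \]
This is (C2), and its first coordinate gives (C3).
\medskip

\underline{(C5) $\Longrightarrow$ (C1)} under $(A_\Lambda)$.
Theorem \ref{thm:structure}(ii) gives $\Lambda=0$. So $X=M$, and Theorem \ref{thm:structure}(i) concludes the proof.
\hfill$\Box$

\section{Perspectives}

The first open point is whether $(A_\Lambda)$ can be dropped. At a critical time the drift may change both the probability that $X_t$ is small and the decay of $\rho_m$. Step (d) in the proof of Theorem \ref{thm:chain} needs a comparison between these two quantities, and we do not have one there. One may also ask whether (C5) characterizes the Ocone martingales among all continuous processes, and for which initial laws the iterated unfoldings converge.

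\appendix
\section{Two auxiliary lemmas}

The integral formula in the first lemma is due to Prokaj \cite{Prokaj1}. We include a short proof.

\begin{lemma}\label{lemma:unfolding}
Let $X'$ satisfy $(A_X)$, and let $X=U(RX',\varepsilon)$. Then each martingale of the augmented filtration of $X'$ is a martingale of the augmented filtration of $(X,X')$. In the latter filtration,
\[ X=\int_0^\cdot\sgn(X_s)\,dX'_s. \]
\end{lemma}

\begin{proof}
The conditional law of $X|_{[0,s]}$ given $X'$ depends on $X'|_{[0,s]}$ only. So $X|_{[0,s]}$ and $X'$ are conditionally independent given $X'|_{[0,s]}$. Taking right limits in $s$ gives the first assertion.

Let $Y:=RX'$, $\delta>0$, $\tau_0:=0$, and
\[ \sigma_i:=\inf\{s\ge\tau_{i-1}:Y_s=\delta\},\qquad\tau_i:=\inf\{s\ge\sigma_i:Y_s=0\}. \]
Put $K^\delta:=\sum_i1_{(\sigma_i,\tau_i]}$ and $n_\delta:=\#\{i:\sigma_i\le t\}$. Since $dY=dX'$ on $[\sigma_i,\tau_i]$, we have
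\[ \Big|Y_t-\delta n_\delta-\int_0^tK^\delta dX'\Big|\le\delta, \]
\[ \Big|X_t-\delta\sum_{i\le n_\delta}\sgn(X_{\sigma_i})-\int_0^tK^\delta\sgn(X)\,dX'\Big|\le\delta. \]
By the first inequality $\delta n_\delta$ is bounded in probability as $\delta\downarrow0$. Given $X'$, the signs $\sgn(X_{\sigma_i})$ are independent and symmetric. So $\delta\sum_{i\le n_\delta}\sgn(X_{\sigma_i})$ has conditional variance $\delta^2n_\delta$ and tends to zero in probability. Finally, $K^\delta\sgn(X)\to\sgn(X)$ pointwise. Dominated convergence for stochastic integrals completes the proof.
\end{proof}

\begin{lemma}\label{lemma:extrema}
Almost every path $Y$ of a Brownian motion on $[0,u_0]$ has the following property. Let $v$ be a non-decreasing path on $[0,t]$ with $v_s<v_t\le u_0$ for $s<t$. Let $w$ be a path on $[0,t]$ such that
\[ |w_t-w_s-Y_{v_t-v_s}|\le C(v_t-v_s)^\gamma\qquad(0\le s\le t) \]
for some $\gamma>1/2$ and $C<\infty$. Then $w$ is constant on no interval $[s,t]$ with $s<t$, and $\rho_m(w)=O(e^{-3m/4})$.
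\end{lemma}

\begin{proof}
Extend $Y$ to $[0,\infty)$ and let $\Delta(u):=\osc(Y,[0,u])$. By Chung's law of the iterated logarithm, almost surely
\begin{equation}\label{eqn:chung}
 u^{-\gamma}\Delta(u)\to\infty\quad\mbox{as }u\downarrow0,\mbox{ for every }\gamma>1/2.
\end{equation}
Call $Y$ \emph{high} at $u>0$ if $Y_u$ is within $\Delta(u)/10$ of $\max_{[0,u]}Y$. Call it \emph{low} if $Y_u$ is within $\Delta(u)/10$ of $\min_{[0,u]}Y$.

For $n\ge1$ let $\sigma_0$ be the first time at which $\Delta=e^{-n}$. At this time $Y$ is high or low. Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $Y$ is in the opposite state. For $i\ge1$, the distance from $Y_{\sigma_i}$ to the nearer end of the range is exactly $\Delta(\sigma_i)/10$. By the strong Markov property, scaling and symmetry, the variables
\[ \zeta_i:=\log\big(\Delta(\sigma_{i+1})/\Delta(\sigma_i)\big),\qquad i\ge1, \]
are independent and identically distributed.

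To find their law, start at $9/10$ with the range $[0,1]$. The level $1$ is reached before $1/10$ with probability $8/9$. From there, the maximum reaches $y>1$ before the path falls to one tenth of its maximum with probability $\exp(-\int_1^y\frac{10}{9x}dx)=y^{-10/9}$. This follows from the gambler's ruin formula applied along a fine partition of $[1,y]$. Hence $\E\zeta_1=\frac89\cdot\frac9{10}=\frac45$.

Since $1.3\cdot\frac45>1$, the probability of $\zeta_1+\dots+\zeta_{\lceil1.3n\rceil}\le n$ decays exponentially in $n$. By the Borel--Cantelli lemma, almost surely and for all large $n$,
\begin{equation}\label{eqn:changes}
 Y\mbox{ changes state at most }\lceil1.3n\rceil\mbox{ times while }e^{-n}\le\Delta\le1.
\end{equation}

Now fix a path $Y$ satisfying (\ref{eqn:chung}) and (\ref{eqn:changes}). By (\ref{eqn:chung}), $w$ is not constant near $t$. So $u_m:=v_t-v_{e_m(w)}$ decreases to $0$. If some $u_m$ vanishes, then $\rho_m(w)=0$ and we are done.

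Otherwise choose $m_0\ge1$ such that $2Cu_m^\gamma\le\Delta(u_m)/10$ and $\Delta(u_m)\le1$ for $m\ge m_0$. Then $Y$ is alternately high and low at $u_{m_0},u_{m_0+1},\dots$, and $\rho_m(w)\le2\Delta(u_m)$ for $m\ge m_0$. Apply (\ref{eqn:changes}) with $n=\lceil-\log\Delta(u_m)\rceil$. For large $m$ this gives $m-m_0\le\lceil1.3n\rceil$. Thus $\Delta(u_m)=O(e^{-m/1.3})$, and $1/1.3>3/4$.
\end{proof}

\end{document}
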